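# How many estimators can be averaged optimally? A shrinkage approach to non-nested model averaging

Claude

*Autonomous unpublished manuscript*

**Abstract.** Model averaging (MA) aims at the risk of the best convex combination of $M$ candidate estimators. Write this oracle risk as $r\sigma^2$, where $\sigma^2$ is the noise variance. For general non-nested candidates and $n$ observations, existing guarantees of asymptotic optimality need $r\gg M$ or $r\gg\sqrt n$. This paper determines how large $M$ can be. For commuting linear smoothers, which include arbitrary subset models in an orthogonal design, the minimax regret is of order
$$\sigma^2\min\Big\{M,\ \sqrt{r\log(e+M/\sqrt r)}+\log M\Big\}.$$
Asymptotic optimality can therefore be guaranteed if and only if $\log M=o(r)$, and we attain it in time polynomial in $n$ and $M$. The proofs treat MA as shrinkage and replace the sample mean in Maurey's argument by a trimmed mean. Mallows MA needs the exponentially stronger condition $M=o(r)$, even in orthogonal designs. So does every estimator once an arbitrarily small fixed correlation between regressors is allowed.

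## 1 Introduction

Model averaging (MA) estimates a regression function by a weighted combination of fitted models. It underlies forecast combination (Bates and Granger, 1969) and stacking (Breiman, 1996). Since Hansen (2007) introduced Mallows model averaging (MMA), its standard justification has been asymptotic optimality: the data-driven average should have risk $[1+o(1)]R^*$, where $R^*=r\sigma^2$ is the smallest total squared risk of a convex combination of the candidates.

For nested candidates, this property holds under mild conditions (Peng, 2023; Peng, Li and Yang, 2025). For $M$ general candidates, the known conditions are much stronger. Those of Wan, Zhang and Zou (2010) and Peng (2025) imply $M=o(r)$, and Zhang (2021) assumes $M^2=o(r)$. Bellec (2018) bounded the excess risk by a multiple of $\sqrt{n\log M}$ for bounded signals. To our knowledge, the best general result is that of Peng (2026). When $\|\mu\|^2/n$ is bounded for the mean vector $\mu$ and $\log M\lesssim n$, he shows that the excess risk of MMA is at most of order
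$$M\ \text{ if } M\le\sqrt n,\qquad \sqrt{n\log(1+M/\sqrt n)}\ \text{ if } M>\sqrt n. \tag{1.1}$$
He also shows that this is the minimax rate for affine candidates, as it is for deterministic ones (Nemirovski, 2000; Tsybakov, 2003). On the negative side, no estimator attains the optimal average of all $2^p$ subsets of $p$ orthogonal regressors (Peng, Li and Yang, 2025; Peng, 2025).

These results leave an exponential gap. In smooth nonparametric problems $r\lesssim\sqrt n$, so (1.1) is negligible relative to $r$ only when $M=o(r)$. In the all-subset counterexample, $M\ge2^r$. How many non-nested candidates can be averaged optimally, and what does it cost when the oracle risk is small?

This paper answers both questions. We start from the idea of Peng (2023), developed for nested models, that an average is a shrinkage rule in a sequence model. As in that paper, our shrinkage factors may lie outside the set generated by the simplex. Our contribution has three parts.

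1. For commuting smoothers, we determine the minimax regret at every level $r\ge1$ of the oracle risk. It has the form (1.1) with $r$ in place of $n$, plus a term $\log M$.
2. We give a polynomial-time procedure that is asymptotically optimal whenever $\log M=o(r)$. This condition cannot be weakened.
3. We show that $M=o(r)$ is necessary for MMA in orthogonal designs, and necessary for all estimators in weakly correlated designs.

Section 2 states the problem. Section 3 connects non-nested MA to shrinkage and introduces trimming. Section 4 presents the procedures and the minimax rate. Section 5 treats MMA and correlated designs, and Section 6 concludes. All proofs are in the Appendix.

## 2 Problem setup

We observe $y\sim N(\mu,\sigma^2I_n)$, where $\mu\in\mathbb R^n$ is arbitrary and $\sigma^2$ is known. A candidate set $\mathcal M=\{A_1,\dots,A_M\}$ consists of $M\ge2$ non-random $n\times n$ matrices, with repetitions allowed. The $m$-th candidate estimator is $A_my$. Let $R(\hat\mu,\mu)=\mathbb E\|\hat\mu-\mu\|^2$. For $w$ in the unit simplex $\mathcal W_M$, put $A_w=\sum_mw_mA_m$. The optimal MA risk is
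$$R^*=R^*(\mathcal M,\mu)=\min_{w\in\mathcal W_M}R(A_wy,\mu).$$
The MMA estimator is $\hat\mu_{\rm MMA}=A_{\hat w}y$, where $\hat w$ minimizes $\|y-A_wy\|^2+2\sigma^2\operatorname{tr}A_w$ over $\mathcal W_M$.

**Assumption 1.** The matrices $A_1,\dots,A_M$ are symmetric, commute, and have their eigenvalues in $[0,1]$.

No ordering of the candidates is required. The assumption covers least squares on arbitrary subsets of orthogonal regressors, such as wavelets or principal components. It also covers shrinkage filters of a common kernel matrix, and periodic convolution smoothers with Fourier multipliers in $[0,1]$. Let $\mathbb A_{\rm com}(M)$ be the class of all sets of $M$ candidates, in any dimension $n$, that satisfy Assumption 1.

**Definition 1.** The minimax regret at level $r$ is
$$\Delta(M,r)=\sup_{\mathcal M\in\mathbb A_{\rm com}(M)}\ \inf_{\hat\mu}\ \sup_{\mu:\,R^*\le r\sigma^2}\frac{R(\hat\mu,\mu)-R^*}{\sigma^2},$$
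where the infimum is over all estimators.

**Definition 2.** Let $r\to\infty$ and $M=M(r)$. Asymptotic optimality is *attainable* over classes $\mathbb A(M)$ of candidate sets if
$$\limsup_{r\to\infty}\ \sup_{\mathcal M\in\mathbb A(M)}\ \inf_{\hat\mu}\ \sup_{\mu:\,R^*\ge r\sigma^2}\frac{R(\hat\mu,\mu)}{R^*}\le1 .$$

Throughout, $c$ and $C$ are positive absolute constants that may change from line to line. We write
$$\psi(M,r)=\sqrt{r\log(e+M/\sqrt r)}+\log M,\qquad \psi(M,0)=\log M .$$
This function is non-decreasing in $r$.

## 3 Connecting non-nested MA to shrinkage

### 3.1 Averages as shrinkage rules

Under Assumption 1, there is an orthonormal basis $\phi_1,\dots,\phi_n$ with $A_m\phi_j=a_{mj}\phi_j$ and $a_m=(a_{mj})_j\in[0,1]^n$. Set $z_j=\phi_j^\top y$ and $\theta_j=\phi_j^\top\mu$. Each $g\in[0,1]^n$ defines a shrinkage estimator $\hat\mu_g=\sum_jg_jz_j\phi_j$. Its risk and an unbiased estimate of that risk are
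$$R(g)=\sum_{j=1}^n\big[(1-g_j)^2\theta_j^2+\sigma^2g_j^2\big],\qquad U(g)=\sum_{j=1}^n\big[(1-g_j)^2z_j^2+\sigma^2(2g_j-1)\big]. \tag{3.1}$$
The average $A_wy$ corresponds to $g=\gamma(w)=\sum_mw_ma_m$. For nested models, $\gamma(w)$ is the cumulative weight vector of Peng (2023). It is then monotone, so it can be approximated on a fixed system of blocks. Without an ordering we need another approximation.

The usual one is Maurey's (Pisier, 1981): draw $t$ candidates from $w$ and average them. Its error depends on the risks of the individual candidates, which may be far larger than $R^*$.

**Example 1.** Let candidate $m$ retain the coordinates $\{1\}\cup B_m$, where $B_1,\dots,B_M$ are disjoint sets of size $M$ not containing $1$. Let $\theta_j=0$ for $j>1$. Equal weights give risk $2\sigma^2$. Every convex combination of at most $t$ candidates has risk at least $(1+M/t)\sigma^2$.

### 3.2 Relaxation by trimming

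Given $t\ge3$ and indices $m_1,\dots,m_t$, define their *trimmed average of order $t$* by
$$g_j=\frac1{t-2}\Big(\sum_{i=1}^ta_{m_ij}-\max_ia_{m_ij}-\min_ia_{m_ij}\Big),\qquad j=1,\dots,n. \tag{3.2}$$
It belongs to $[0,1]^n$, but in general not to the convex hull of the $a_m$.

For subset models, (3.2) is a nested model average. Let $T_i$ be the set of regressors that appear in at least $i$ of the $t$ models. Then $T_1\supseteq\dots\supseteq T_t$, and the equally weighted average of these nested models equals that of the original ones. Trimming discards the union $T_1$ and the intersection $T_t$.

**Theorem 1.** *Under Assumption 1, for every $\mu$ and $t\ge3$, some trimmed average $g$ of order $t$ satisfies*
$$R(g)\le\frac{t(t-1)}{(t-2)^2}R^*\le\Big(1+\frac{15}t\Big)R^*.$$

The error is purely relative. It involves neither $n$, $M$, $\|\mu\|$ nor the individual risks. In Example 1, the trimmed average of three distinct candidates has risk $\sigma^2$.

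**Remark 1.** The proof writes a squared mean as the expected product of two independent draws. The same identity underlies the joint-error, or tandem-loss, bounds for majority votes (Lacasse et al., 2007; Masegosa et al., 2020). For subset models, the case $t=3$ is the majority of three familiar from boosting (Schapire, 1990). Cui and Yang (2026) obtain a relative error of order $1/t$ for the all-subset oracle in an orthogonal design, using ordinary averages. Example 1 shows that ordinary averages cannot achieve this for arbitrary candidate sets.

## 4 Trimmed MA procedures

### 4.1 Exponential weighting and the minimax regret

Define a prior $\pi$ on $[0,1]^n$ as follows. Draw $t\ge3$ with probability $2/[t(t-1)]$. Then draw uniformly one of the $N_t=\binom{M+t-1}{t}$ multisets of $t$ candidates, and form its trimmed average. We combine these rules by the exponential weights of Leung and Barron (2006) and Dalalyan and Salmon (2012):
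$$q(dg)\propto e^{-U(g)/(8\sigma^2)}\,\pi(dg),\qquad \bar g=\int g\,q(dg). \tag{4.1}$$
The trimmed MA estimator is $\hat\mu_{\rm TMA}=\hat\mu_{\bar g}$. It has no tuning parameter.

**Theorem 2.** *Under Assumption 1, for every $n$ and $\mu$,*
$$R(\hat\mu_{\rm TMA},\mu)\le R^*+\min_{t\ge3}\Big\{\frac{15R^*}t+8\sigma^2\log(t^2N_t)\Big\}\le R^*+C\sigma^2\psi(M,R^*/\sigma^2).$$

In particular, the excess risk is at most $C(\sigma\sqrt{R^*\log M}+\sigma^2\log M)$. The next theorem gives the exact order.

**Theorem 3.** *For all $M\ge3$ and $r\ge1$,*
$$c\min\{M,\psi(M,r)\}\le\Delta(M,r)\le C\min\{M,\psi(M,r)\}.$$
*The lower bound already holds for subset models in orthogonal designs.*

Thus $\hat\mu_{\rm TMA}$ is rate optimal simultaneously at all levels $1\le r\le M^2$. For $r>M^2$ the rate is $M$. The proof shows that it is attained by (4.1) with the uniform prior on $\mathcal W_M$.

**Example 2.** Suppose $R^*/\sigma^2\asymp n^{1/(2\alpha+1)}$ with $\alpha\ge1/2$, the usual order for a regression function of smoothness $\alpha$. The bound (1.1) gives asymptotic optimality only if $M=o(n^{1/(2\alpha+1)})$. Theorem 2 gives it whenever $\log M=o(n^{1/(2\alpha+1)})$.

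### 4.2 A polynomial-time procedure

Enumerating the trimmed averages of order $t$ takes about $M^t$ steps. We avoid this with a greedy scheme in the manner of Frank and Wolfe (1956) and Jones (1992). Their update $(1-\eta)g+\eta a_m$ produces ordinary sparse averages, so it suffers from the difficulty in Example 1. We use pairs of candidates instead. For $\eta\in(0,1)$ and $u,x,x'\in[0,1]$, let
$$F_\eta(u;x,x')=\begin{cases}\sqrt{(1-\eta)u^2+\eta xx'},&u\le1/2,\\[2pt] 1-\sqrt{(1-\eta)(1-u)^2+\eta(1-x)(1-x')},&u>1/2.\end{cases}$$
This map takes values in $[0,1]$ and is applied to vectors coordinatewise.

Set $\epsilon_i=2^{-i}$ for $4\le i\le I=\max\{4,\lceil\frac19\log_2n\rceil\}$. The procedure is as follows, with ties broken in a fixed order.

1. Let $g^0$ minimize $U$ over the trimmed averages of order $3$.
2. For each $i$, start from $g^0$ and make $\epsilon_i^{-3}$ updates. An update replaces $g$ by the minimizer of $U$ among the $M^2$ vectors $F_{\epsilon_i^2}(g;a_m,a_{m'})$. Call the result $\hat g_i$.
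3. Let $\hat\imath$ minimize $U(\hat g_i)+\sigma^2\epsilon_i^{-8}\log M$. Output $\hat\mu_{\rm G}=\hat\mu_{\hat g}$ with $\hat g=\hat g_{\hat\imath}$.

Given $z$ and the $a_m$, computing $\hat g$ takes $O(nM^3+n^{4/3}M^2)$ arithmetic operations and square roots.

**Theorem 4.** *Under Assumption 1, for every $\mu$ and every $\epsilon\in[n^{-1/9},1]$,*
$$R(\hat\mu_{\rm G},\mu)\le(1+C\epsilon)R^*+C\epsilon^{-8}\sigma^2\log M .$$
*Hence $R(\hat\mu_{\rm G},\mu)\le[1+o(1)]R^*$ as $n\to\infty$ whenever $\sigma^2\log M=o(R^*)$.*

## 5 Limits of asymptotic optimality

### 5.1 Mallows MA

Theorem 2 of Peng (2026) implies that, for every $\mu$ and all candidates of operator norm at most one,
$$R(\hat\mu_{\rm MMA},\mu)\le R^*+C\sigma^2M. \tag{5.1}$$
Neither orthogonality nor a small oracle risk improves this bound.

**Theorem 5.** *For all integers $M\ge2$ and $k\ge1$, there are $M$ subset models in an orthogonal design such that, at $\mu=0$,*
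$$R^*=k\sigma^2\qquad\text{and}\qquad R(\hat\mu_{\rm MMA},0)\ge R^*+\tfrac12(M-1)\sigma^2 .$$

There is no conflict with the optimality of MMA in the sense of (1.1), where the worst case is taken over all levels of the oracle risk.

### 5.2 Correlated regressors

For $\rho\in(0,1)$, consider designs whose columns have unit length and whose Gram matrix has all eigenvalues in $[1-\rho,1+\rho]$. Let $\mathbb A_\rho(M)$ be the class of sets of $M$ least squares projections onto subsets of the columns of such a design.

**Theorem 6.** *Let $\rho\in(0,1)$, and let the integers $M,k,n$ satisfy $2\le M\le k+1$ and $n\ge2k$. There is a set in $\mathbb A_\rho(M)$, with $n$ observations, for which*
$$\inf_{\hat\mu}\ \sup_{\mu:\ k/2\le R^*/\sigma^2\le2k}\big\{R(\hat\mu,\mu)-R^*\big\}\ge\frac{\rho^4}{16}(M-1)\sigma^2 .$$

Thus Assumption 1 cannot be replaced by a bound on the condition number. A model that omits a very strong regressor transfers part of its effect to a correlated weak one. By giving that model a tiny weight, the oracle reduces its bias without paying for it in variance.

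We can now say how many candidates can be averaged optimally.

**Corollary 1.** *Let $r\to\infty$ and $M=M(r)\ge2$.*

*(i) Asymptotic optimality is attainable over $\mathbb A_{\rm com}(M)$ if and only if $\log M=o(r)$. The same holds over subset models in orthogonal designs.*

*(ii) For each fixed $\rho\in(0,1)$, it is attainable over $\mathbb A_\rho(M)$ if and only if $M=o(r)$.*

**Remark 2.** The all-subset family has $\log M=p\log2$ and $R^*\le p\sigma^2$. The known impossibility result for that family therefore lies beyond the threshold in (i). Corollary 1 concerns the least favorable family of a given size, and structured families such as nested ones can be easier.

## 6 Discussion

The shrinkage view of MA is useful without any ordering of the candidates, provided they share an eigenbasis. Trimming then approximates the best average with a relative error, and the cost of averaging is governed by the oracle risk instead of the sample size. As in Peng (2023), the resulting shrinkage factors lie in a larger set than the simplex generates.

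Three questions remain. First, the remainder in Theorem 4 is larger than the minimax regret, and we do not know whether the latter is attainable in polynomial time. Second, our results assume Gaussian errors with known variance. Third, Corollary 1 does not describe the transition between its two thresholds when $\rho\to0$ with $r$.

## Appendix

By rescaling, we take $\sigma=1$ in all proofs.

### A.1 Proof of Theorem 1

Let $X_1,\dots,X_t$ be i.i.d. in $[0,1]$ with mean $\gamma$. Let $S$ be their sum, $X^*$ their maximum, and $G$ their trimmed mean as in (3.2). Then $0\le(t-2)G\le S-X^*$, and
$$(S-X^*)^2\le S^2-X^*S\le S^2-\sum_iX_i^2=\sum_{i\ne l}X_iX_l .$$
Hence $\mathbb EG^2\le\kappa_t\gamma^2$, where $\kappa_t=t(t-1)/(t-2)^2$. Since $1-G$ is the trimmed mean of the $1-X_i$, we also have $\mathbb E(1-G)^2\le\kappa_t(1-\gamma)^2$.

Draw $m_1,\dots,m_t$ independently from an optimal weight vector $w^*$, and apply both bounds in each coordinate. By (3.1), the trimmed average satisfies $\mathbb ER(g)\le\kappa_tR(\gamma(w^*))=\kappa_tR^*$. Some realization satisfies the same bound. Finally, $\kappa_t\le1+15/t$ is equivalent to $(t-3)(12t-20)\ge0$. ∎

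### A.2 Proof of Theorem 2

The following calculation is due to Leung and Barron (2006) and Dalalyan and Salmon (2012). We include it for completeness.

**Lemma A.1.** *For any prior $\pi$ on $[0,1]^n$, the rule (4.1) satisfies $R(\hat\mu_{\bar g},\mu)\le\mathbb E\int U\,dq$.*

*Proof.* Differentiation gives
$$\frac{\partial\bar g_j}{\partial z_j}=-\frac{z_j}4\operatorname{Cov}_q\big(g_j,(1-g_j)^2\big).$$
The map $u\mapsto(1-u)^2$ is 2-Lipschitz on $[0,1]$, so the covariance is at most $2\operatorname{Var}_q(g_j)$ in absolute value. The derivative of $\bar g_jz_j$ thus has polynomial growth, and Stein's (1981) formula applies. It shows that the risk is the expectation of
$$\sum_j\Big[(1-\bar g_j)^2z_j^2+2\bar g_j-1+2z_j\frac{\partial\bar g_j}{\partial z_j}\Big]\le U(\bar g)+\sum_jz_j^2\operatorname{Var}_q(g_j)=\int U\,dq .\qquad∎$$

For every atom $g$ of $\pi$,
$$\int U\,dq\le\int U\,dq+8\,{\rm KL}(q\|\pi)=-8\log\int e^{-U/8}d\pi\le U(g)+8\log\frac1{\pi(\{g\})}.$$
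A trimmed average of order $t$ has prior mass at least $1/(t^2N_t)$. Take $g$ from Theorem 1 and use $\mathbb EU(g)=R(g)$. This proves the first inequality.

For the second, $N_t\le(e+eM/t)^t$ and $2\log t\le t$ give
$$\log(t^2N_t)\le2t\log(e+eM/t). \tag{A.1}$$
Put $r=R^*$. If $r=0$, take $t=3$. Otherwise let $\ell=\log(e+M/\sqrt r)$ and $t=\max\{3,\lceil\sqrt{r/\ell}\,\rceil\}$, so that $r/t\le\sqrt{r\ell}$.

If $t=3$, then (A.1) is at most $C\log M$. If $t>3$, then $\sqrt{r/\ell}\le t\le2\sqrt{r/\ell}$ and $e+eM/t\le e\sqrt\ell\,(e+M/\sqrt r)$. The logarithm of the last quantity is at most $3\ell$, so (A.1) is at most $12\sqrt{r\ell}$. ∎

### A.3 Proof of Theorem 3

**Upper bound.** Theorem 2 and the monotonicity of $\psi$ give $\Delta(M,r)\le C\psi(M,r)$. For the bound of order $M$, let $\pi$ be the law of $\gamma(w)$ with $w$ uniform on $\mathcal W_M$, and regard $q$ as a distribution on $\mathcal W_M$. We use a standard property of log-concave Gibbs measures (see Kalai and Vempala, 2006).

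Let $w_0$ minimize $U(\gamma(w))$, and put $v(w)=U(\gamma(w))-U(\gamma(w_0))$. Contract the simplex towards $w_0$ by a factor $s\in(0,1)$. Since $v$ is convex,
$$\int_{\mathcal W_M}e^{-v/8}\,dw\ge s^{M-1}\int_{\mathcal W_M}e^{-sv/8}\,dw .$$
Equivalently, $\int e^{(1-s)v/8}dq\le s^{-(M-1)}$. Applying Jensen's inequality and letting $s\uparrow1$ gives $\int v\,dq\le8(M-1)$. Since $\mathbb EU(\gamma(w_0))\le R^*$, Lemma A.1 yields $\Delta(M,r)\le8(M-1)$.

**A Bayes calculation.** Consider $L\ge2$ disjoint blocks of $d$ coordinates. Choose one block uniformly, draw $\theta$ on it from a bounded law $\nu$, and set $\theta=0$ on the other blocks. For a single block, let $\Lambda$ be the likelihood ratio of the $\nu$-mixture to pure noise, and let $h$ be the squared norm of the posterior mean under $\nu$. Write $\Lambda_l,h_l$ for their values on block $l$, and $\mathbb E_0$ for expectation under pure noise.

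The data have density $L^{-1}\sum_l\Lambda_l$ relative to pure noise. Block $l$ has posterior probability $\Lambda_l/\sum_{l'}\Lambda_{l'}$. By symmetry and the inequality $1/\sum_l\Lambda_l\le L^{-2}\sum_l\Lambda_l^{-1}$,
$$\mathbb E\|\mathbb E(\theta\mid z)\|^2=\mathbb E_0\frac{\Lambda_1^2h_1}{\sum_l\Lambda_l}\le\frac{\mathbb E_0(\Lambda h)+(L-1)\,\mathbb E_0(\Lambda^2h)\,\mathbb E_0\Lambda^{-1}}{L^2}. \tag{A.2}$$
The Bayes risk equals $\mathbb E\|\theta\|^2$ minus the left side.

**Lemma A.2.** *Let $k,d\ge1$ and $L\ge2$ be integers. Suppose $\tau^2\le1/(4k)$ and $d\tau^4\le\frac15\log L$. There are $kL+1$ subset models in an orthogonal design, and a prior, such that $R^*=kd\tau^2/(1+\tau^2)$ on the support of the prior and the Bayes risk is at least $R^*+kd\tau^4/6$.*

*Proof.* Take $k$ independent copies of the construction above, with $\nu$ uniform on $\{-\tau,\tau\}^d$. The candidates are the $kL$ blocks and the empty model. Give weight $\tau^2/(1+\tau^2)$ to each of the $k$ active blocks, and the remaining weight to the empty model. These weights are feasible and minimize every summand of $R(g)$ in (3.1). Hence
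$$R^*=\frac{kd\tau^2}{1+\tau^2}\le kd\Big(\tau^2-\frac45\tau^4\Big). \tag{A.3}$$

Here $\Lambda=\prod_{j\le d}e^{-\tau^2/2}\cosh(\tau z_j)$ and $h=\tau^2\sum_{j\le d}\tanh^2(\tau z_j)$. The inequalities $|\tanh x|\le|x|$, $\cosh x\le e^{x^2/2}$ and $1/\cosh x\le1-x^2/2+x^4/4$ give
$$\begin{aligned}\mathbb E_0(\Lambda h)&\le d\tau^4(1+\tau^2),\\ \mathbb E_0(\Lambda^2h)&=d\tau^2\sinh(\tau^2)\cosh^{d-1}(\tau^2)\le d\tau^4e^{d\tau^4/2},\\ \mathbb E_0\Lambda^{-1}&\le\big[e^{\tau^2/2}(1-\tau^2/2+3\tau^4/4)\big]^d\le e^{3d\tau^4/4}.\end{aligned}$$
So (A.2) is at most $d\tau^4[5/4+(L-1)L^{1/4}]/L^2\le\frac58d\tau^4$. Summing over the $k$ copies, the Bayes risk is at least $kd(\tau^2-\frac58\tau^4)$. Compare with (A.3) and use $\frac45-\frac58>\frac16$. ∎

**Lower bound.** For an integer $1\le k\le(M-1)/2$, apply Lemma A.2 with
$$L=\lfloor(M-1)/k\rfloor,\qquad d=\lfloor r\rfloor,\qquad\tau^2=\min\Big\{\frac1{4k},\sqrt{\frac{\log L}{5d}}\Big\}.$$
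Repeat candidates if needed to reach exactly $M$. Since $R^*\le r$ and $d\ge r/2$,
$$\Delta(M,r)\ge\frac1{192}\min\{r/k,\ k\log L\}. \tag{A.4}$$
The choice $k=1$ shows that $\Delta(M,r)\ge c$.

Next take the $M$ singleton models, as in Proposition 2.1 of Bellec (2018). Use (A.2) with $d=1$, $L=M$, and $\nu$ the point mass at $\tau=\frac12\sqrt{\log M}$. Then $R^*\le1\le r$, $h=\tau^2$ and $\mathbb E_0\Lambda^2=\mathbb E_0\Lambda^{-1}=M^{1/4}$. The Bayes risk is at least $\tau^2(1-M^{-1/2})\ge0.1\log M$, so $\Delta(M,r)\ge0.1\log M-1$. Together with $\Delta(M,r)\ge c$, this gives
$$\Delta(M,r)\ge c\log M. \tag{A.5}$$

Let $\ell=\log(e+M/\sqrt r)$. There are three cases.

* If $M\le\sqrt r$, take $k=\lfloor(M-1)/2\rfloor\ge M/4$ in (A.4). This gives $\Delta(M,r)\ge cM$.
* If $M>\sqrt r$ and $r<\ell$, then $\psi(M,r)\le C\log M$, and (A.5) suffices.
* If $M>\sqrt r$ and $r\ge\ell$, take $k=\min\{\lfloor\sqrt{r/\ell}\rfloor,\lfloor(M-1)/2\rfloor\}$. Then $\frac14\sqrt{r/\ell}\le k\le\sqrt{r/\ell}$. Also $M/\sqrt r\le M/k\le L+1$, so $\ell\le\log(e+L+1)\le3\log L$. Thus (A.4) gives $\Delta(M,r)\ge c\sqrt{r\ell}$. With (A.5), we obtain $\Delta(M,r)\ge c\psi(M,r)$. ∎

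### A.4 Proof of Theorem 4

**Lemma A.3.** *For all $g\in[0,1]^n$ and $\eta\in(0,1)$,*
$$\min_{m,m'}R\big(F_\eta(g;a_m,a_{m'})\big)\le(1-\eta+2\eta^{3/2})R(g)+\eta R^* .$$

*Proof.* Let $X,X'$ be i.i.d. in $[0,1]$ with mean $\gamma$. Put $F=F_\eta(u;X,X')$ and $\kappa=1-\eta+2\eta^{3/2}$. We claim that
$$\mathbb EF^2\le\kappa u^2+\eta\gamma^2,\qquad\mathbb E(1-F)^2\le\kappa(1-u)^2+\eta(1-\gamma)^2. \tag{A.6}$$
The lemma follows by drawing $m,m'$ independently from $w^*$ and applying (A.6) in each coordinate.

By reflection about $1/2$, it suffices to treat $u\le1/2$. Then $\mathbb EF^2=(1-\eta)u^2+\eta\gamma^2$, which gives the first inequality. Put $b=\sqrt{1-\eta}\,u$ and
$$D=\sqrt{b^2+\eta}-b\ge\frac{\eta}{2b+\sqrt\eta}.$$
Concavity of the square root gives $F\ge b+DXX'$, so $\mathbb EF\ge b+D\gamma^2$. Moreover,
$$(1-\eta)u\le b-\frac{\eta b}2,\qquad\eta\gamma\le D\gamma^2+\frac{\eta^2}{4D}\le D\gamma^2+\frac{\eta b}2+\frac{\eta^{3/2}}4 .$$
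Adding these shows that $\mathbb EF\ge(1-\eta)u+\eta\gamma-\eta^{3/2}/4$. Therefore
$$\mathbb E(1-F)^2=1-2\mathbb EF+\mathbb EF^2\le(1-\eta)(1-u)^2+\eta(1-\gamma)^2+\tfrac12\eta^{3/2}.$$
Since $(1-u)^2\ge1/4$, the second inequality follows. ∎

**Uniform deviations.** Write $z=\theta+\xi$. For a non-random $g\in[0,1]^n$, define
$$\begin{aligned}Z_1(g)&=U(g)-R(g)-(\|\xi\|^2-n)=\sum_j\big[2(1-g_j)^2\theta_j\xi_j+(g_j^2-2g_j)(\xi_j^2-1)\big],\\ Z_2(g)&=\|\hat\mu_g-\mu\|^2-R(g)=\sum_j\big[-2g_j(1-g_j)\theta_j\xi_j+g_j^2(\xi_j^2-1)\big].\end{aligned}$$
Each has the form $Z=\sum_j[\alpha_j\xi_j+\beta_j(\xi_j^2-1)]$, with $|\beta_j|\le1$ and $\sum_j(\alpha_j^2+2\beta_j^2)\le8R(g)$. For $|\lambda|\le1/4$,
$$\log\mathbb Ee^{\lambda Z}=\sum_j\Big[\frac{\lambda^2\alpha_j^2}{2(1-2\lambda\beta_j)}-\frac12\log(1-2\lambda\beta_j)-\lambda\beta_j\Big]\le\lambda^2\sum_j(\alpha_j^2+2\beta_j^2)\le8\lambda^2R(g).$$
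Let $\bar Z=\max(|Z_1|,|Z_2|)$ and $\delta\in(0,1]$. Taking $\lambda=\pm\delta/8$ gives
$$\mathbb E\exp\big\{\tfrac\delta8[\bar Z(g)-\delta R(g)]\big\}\le4. \tag{A.7}$$

Let $\mathcal G_i$ be the non-random set of vectors obtainable from a trimmed average of order $3$ by at most $\epsilon_i^{-3}=8^i$ applications of $F_{\epsilon_i^2}$, with arbitrary pairs of candidates. Then $|\mathcal G_i|\le M^{4+2\cdot8^i}$, so $\sum_{i\ge4}|\mathcal G_i|M^{-3\cdot8^i}\le1$. Let $\Xi_\delta\ge0$ be the smallest number such that
$$\bar Z(g)\le\delta R(g)+24\delta^{-1}\epsilon_i^{-3}\log M+\Xi_\delta\qquad\text{for all }i\text{ and }g\in\mathcal G_i. \tag{A.8}$$
Summing (A.7) with weights $M^{-3\cdot8^i}$ yields $\mathbb Ee^{\delta\Xi_\delta/8}\le5$. Hence $\mathbb E\Xi_\delta\le13/\delta$.

**One run.** Fix $i$ and write $\epsilon=\epsilon_i\le1/16$. Apply (A.8) with $\delta=\epsilon^3$, and put $V=24\epsilon^{-6}\log M+\Xi_{\epsilon^3}$. If $g,g'\in\mathcal G_i$ and $U(g)\le U(g')$, then $(1-\epsilon^3)R(g)\le(1+\epsilon^3)R(g')+2V$. Consequently,
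$$R(g)\le(1+3\epsilon^3)R(g')+3V .$$
Theorem 1 with $t=3$ now gives $R(g^0)\le7R^*+3V$. By Lemma A.3, the iterates $g^s$ of this run satisfy
$$R(g^{s+1})\le[1-\epsilon^2(1-5\epsilon)]R(g^s)+(1+3\epsilon^3)\epsilon^2R^*+3V .$$
After $\epsilon^{-3}$ steps, the coefficient of $R(g^0)$ is at most $e^{-1/(2\epsilon)}\le2\epsilon$. Therefore
$$R(\hat g_i)\le2\epsilon(7R^*+3V)+\frac{(1+3\epsilon^3)R^*+3\epsilon^{-2}V}{1-5\epsilon},$$
and taking expectations gives
$$\mathbb ER(\hat g_i)\le(1+C\epsilon_i)R^*+C\epsilon_i^{-8}\log M. \tag{A.9}$$

**Selection among runs.** Keep $i$ and $\epsilon=\epsilon_i$ fixed, and let $p_l=\epsilon_l^{-8}\log M$. For every $l$,
$$24\epsilon_i^{-1}\epsilon_l^{-3}\log M\le24(\epsilon_i^{-4}+\epsilon_l^{-4})\log M\le(p_i+p_l)/4 .$$
So (A.8) with $\delta=\epsilon$ gives $\bar Z(\hat g_l)\le\epsilon R(\hat g_l)+(p_i+p_l)/4+\Xi_\epsilon$. The definition of $\hat\imath$ then implies
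$$(1-\epsilon)R(\hat g)+\tfrac34p_{\hat\imath}\le(1+\epsilon)R(\hat g_i)+2p_i+2\Xi_\epsilon .$$
Using the same bound for $Z_2(\hat g)$, we obtain
$$\begin{aligned}\|\hat\mu_{\rm G}-\mu\|^2&\le(1+\epsilon)R(\hat g)+\tfrac14(p_{\hat\imath}+p_i)+\Xi_\epsilon\\ &\le\frac{1+\epsilon}{1-\epsilon}\big[(1+\epsilon)R(\hat g_i)+2p_i+2\Xi_\epsilon\big]+p_i+\Xi_\epsilon .\end{aligned}$$
Taking expectations and inserting (A.9) proves the risk bound for each $\epsilon_i$. For a general $\epsilon\in[n^{-1/9},1]$, some $\epsilon_i$ lies in $[\epsilon/16,\epsilon]$, which gives the stated bound. The final assertion follows with $\epsilon=\max\{n^{-1},(\log M)/R^*\}^{1/9}$. ∎

### A.5 Proof of Theorem 5

Take disjoint coordinate sets $S,B_1,\dots,B_{M-1}$ with $|S|=k$ and $|B_m|=d$. The candidates are $S$ and the sets $S\cup B_m$. At $\mu=0$ we have $R^*=k$.

Let $Q_m=\sum_{j\in B_m}z_j^2$, so the $Q_m$ are independent $\chi^2_d$ variables. If $w_m$ is the weight of $S\cup B_m$, then MMA minimizes
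$$\sum_{m<M}\big[(1-w_m)^2Q_m+2dw_m\big]\quad\text{subject to }w_m\ge0,\ \sum_{m<M}w_m\le1 .$$
The event $E_d=\{\sum_m(1-d/Q_m)_+\le1\}$ has probability tending to one as $d\to\infty$. On this event, the solution consists of the positive-part Stein factors $\hat w_m=(1-d/Q_m)_+$. Thus
$$R(\hat\mu_{\rm MMA},0)\ge k+\mathbb E\Big[1_{E_d}\sum_{m<M}\frac{(Q_m-d)_+^2}{Q_m}\Big].$$
The variable in brackets converges in law to $2\sum_{m<M}(\zeta_m)_+^2$, where the $\zeta_m$ are standard normal. This limit has mean $M-1$. Fatou's lemma proves the claim for large $d$. ∎

### A.6 Proof of Theorem 6

Let $K=M-1$, $s=\sqrt{1-\rho^2}$ and $\tau=\rho/2$. Take orthonormal vectors $x_1,\dots,x_k,f_1,\dots,f_K$. The regressors are $x_1,\dots,x_k$ and $v_a=\rho x_a+sf_a$ for $a\le K$. Their Gram matrix has eigenvalues in $\{1-\rho,1,1+\rho\}$.

Model $0$ contains $x_1,\dots,x_k$. For $1\le a\le K$, model $a$ replaces $x_a$ by $v_a$. Hence
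$$A_w=\sum_{a\le k}x_ax_a^\top+\sum_{a=1}^Kw_a(v_av_a^\top-x_ax_a^\top).$$
This matrix has trace $k$, rank at most $2k$, and eigenvalues in $[0,1]$. Therefore $k/2\le\operatorname{tr}A_w^2\le k$, and in particular $R^*\ge k/2$.

Let $\mu=\sum_{a\le k}b_ax_a+\sum_{a\le K}\theta_af_a$ with independent coefficients. Each $\theta_a$ is uniform on $\{-\tau,\tau\}$. Each $b_a$ has density $(2/B)\sin^2(\pi b/B)$ on $[B,2B]$. We will let $B\to\infty$ with everything else fixed.

**The oracle risk.** Choose $w_a=\rho(\theta_a)_+/(sb_a)$ for $1\le a\le K$, which is feasible for large $B$. The vector $(A_w-I)\mu$ is the sum over $a\le K$ of the mutually orthogonal vectors
$$-\theta_af_a+w_a\big[(\rho b_a+s\theta_a)v_a-b_ax_a\big]=-\theta_af_a+\rho(\theta_a)_+(\rho f_a-sx_a)+O(1/B).$$
It follows that, uniformly on the support of the prior,
$$R^*\le k+\sum_{a\le K}\big[\tau^2-\rho^2(\theta_a)_+^2\big]+o(1).$$
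So $R^*\le2k$ for large $B$. The prior mean of $R^*$ is at most $k+K(\tau^2-\rho^2\tau^2/2)+o(1)$.

**The Bayes risk.** The van Trees inequality (Gill and Levit, 1995) bounds the Bayes risk for a unit-variance normal mean from below by $1/(1+J)$, where $J$ is the Fisher information of the prior. For each $b_a$ we have $J=4\pi^2/B^2$. For each $\theta_a$, with $\zeta$ standard normal,
$$\mathbb E\big[\mathbb E(\theta_a\mid y)^2\big]=\tau^2\,\mathbb E\tanh(\tau\zeta+\tau^2)=\frac{\tau^2}2\mathbb E\big[\tanh(\tau\zeta+\tau^2)-\tanh(\tau\zeta-\tau^2)\big]\le\tau^4 .$$
The Bayes risk for $\mu$ is therefore at least $k+K(\tau^2-\tau^4)-o(1)$.

Subtracting the prior mean of $R^*$ and letting $B\to\infty$ gives the lower bound $K(\rho^2\tau^2/2-\tau^4)=K\rho^4/16$. ∎

### A.7 Proof of Corollary 1

(i) If $R^*\ge r\ge1$, Theorem 2 bounds the risk ratio by
$$1+C\sqrt{\log(e+M)/r}+C(\log M)/r .$$
This proves sufficiency.

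Conversely, suppose $\log M\ge c_0r$ along a subsequence, for some $c_0\in(0,1]$. Apply Lemma A.2 with $k=1$, $L=M-1$, $\tau^2=c_0/20$ and $d=\lceil r(1+\tau^2)/\tau^2\rceil$. For large $r$ we have $d\tau^4\le c_0r/10+1\le\frac15\log L$, so the lemma applies. On the support of the prior, $R^*\ge r$. The Bayes risk is at least $(1+\tau^2/6)R^*$, so the ratio stays bounded away from one.

(ii) Sufficiency follows from (5.1). Conversely, suppose $M\ge c_0r$ along a subsequence, for some $c_0>0$. Take $k=\lceil2r\rceil$ and $K=\min\{M-1,k\}$. Apply Theorem 6 with $K+1$ models, repeated as needed to reach $M$. On the parameter set in that theorem, $r\le R^*\le2k$. The minimax ratio is thus at least $1+\rho^4K/(32k)$, and $K/k$ is bounded away from zero. ∎
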